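# Recurrence Microstates Attain the Optimal Classification Accuracy for Colored Noise and Noisy Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recurrence microstate probabilities have been reported to classify the parameters of dynamical systems and colored noise better than raw data. We prove that, for two families of systems, they are asymptotically optimal features. For $1/f^\alpha$ noise of length $K$, with $n$ classes spread over $-2\le\alpha\le2$ and $\sqrt K/(n-1)\to\nu$, no classifier has limiting accuracy above $\operatorname{erf}(\nu)$. The microstate probabilities of the increments come arbitrarily close to this value, at any threshold and with a microstate size independent of $K$. For smooth maps with dynamical noise, a linear classifier on the microstates at two incommensurate thresholds also approaches the optimum. Both results follow from a description of what microstates discard: to first order, only distortions of the measurement scale that are periodic with the threshold.

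**Keywords:** Recurrence microstates, Classification, Colored noise, Noisy maps, Asymptotic efficiency

## 1 Introduction

A good set of features keeps what distinguishes the classes and drops the rest. Comparing algorithms can show that one set of features is better than another. It cannot show how much information has been lost, or how much accuracy remains to be gained.

Recurrence plots [1] replace a time series by a binary matrix. The frequencies of its small blocks, the recurrence microstates [2, 3], are effective inputs for machine learning [4]. Silveira et al. [5] tested them with ten algorithms on maps, flows and colored noise. Microstates generally outperformed raw data, and accuracy grew with the microstate size. For 40 classes of noise, their best accuracies were between 40% and 60%.

The existing theory addresses other questions. A complete recurrence plot can determine the underlying dynamics [6, 7]. Recurrence quantifiers obey strong laws [8], and some of their limits are known for Gaussian noise [9]. Symmetries among microstates measure disorder [10] and diagnose correlation and determinism [11]. To our knowledge, no recurrence-based classifier has been shown to reach the accuracy of the best possible classifier.

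Here we prove such a result for colored noise and for noisy maps. Two ideas from statistics guide the proof. A growing family of moments can attain an efficiency bound [12], and ranks lose no information about a Gaussian correlation [13, 14]. The new step is to identify the statistics that a histogram of binary blocks can reproduce.

Section 2 describes the models. Section 3 gives the accuracy reached with microstates and then the matching limit for raw data. Section 4 discusses the scope of the results, and the appendices contain the technical estimates.

### 1.1 Recurrence microstates

For a scalar series of length $K$, let $x^{(i)}=(x_i,\dots,x_{i+N-1})$, with indices modulo $K$. Two windows $x,y\in\mathbb R^N$ generate the microstate
$$M(x,y)_{kl}=\mathbf 1\{|x_k-y_l|\le\varepsilon\}.$$
Let $P_N^\varepsilon$ be the histogram of $M(x^{(i)},x^{(j)})$ over all $K^2$ pairs $(i,j)$. It determines the histograms of all smaller sizes.

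For functions $e$ of two windows and $g$ of one window, write
$$U_e=\frac1{K^2}\sum_{i,j}e(x^{(i)},x^{(j)}),\qquad \bar g=\frac1K\sum_i g(x^{(i)}).$$
If $e$ depends only on $M$, then $U_e$ is a linear combination of the entries of $P_N^\varepsilon$. We call it a *microstate statistic*.

Omitting the windows that wrap around changes a microstate statistic by $O(1/K)$. Sampling $K'$ blocks at random, with $K'/K\to\infty$, changes it by $o(K^{-1/2})$ in probability. Neither change affects the theorems.

### 1.2 Classification and accuracy

A classifier chooses among $n$ equally likely parameter values. Each model has one further unknown, an amplitude or an offset. The *accuracy* is the average over classes of the probability of a correct answer, each taken at the least favorable value of that unknown.

With fixed classes, every consistent method has accuracy tending to one. We therefore let the class spacing scale as $K^{-1/2}$, the scale at which methods differ.

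## 2 Methodology

### 2.1 Time series models

**Colored noise.** We use the Timmer–König generator [15], with $K$ odd and $\lambda_k=2\pi k/K$:
$$z_t\propto\sum_{k=1}^{(K-1)/2}\lambda_k^{-\alpha/2}\,(A_k\cos\lambda_kt+B_k\sin\lambda_kt).$$
The $A_k,B_k$ are independent standard normal variables. Microstates are computed from the increments $x_t=z_{t+1}-z_t$, which determine $z$.

Let $\sigma^2=\operatorname{Var}x_t$. The parameter $\theta=(\alpha,\sigma)$ ranges over $\Theta=[-2,2]\times[\sigma_-,\sigma_+]$, where $0<\sigma_-<\sigma_+$. Taking frequencies in $(-\pi,\pi)$, the autocorrelation is
$$\rho_K(t)=\frac1K\sum_{k\ne0}f_K(\lambda_k)e^{i\lambda_kt},\qquad f_K(\lambda)\propto|\lambda|^{-\alpha}\sin^2(\lambda/2).$$
Thus $f_K\asymp|\lambda|^\gamma$ with $\gamma=2-\alpha\in[0,4]$, uniformly in $K$ and $\alpha$.

The periodogram $I_k=K^{-1}|\sum_tx_te^{-i\lambda_kt}|^2$ is a sufficient statistic. For $1\le k\le(K-1)/2$,
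$$I_k=\sigma^2f_K(\lambda_k)W_k=e^{\beta-\alpha u_k}\sin^2(\lambda_k/2)\,W_k. \tag{1}$$
Here the $W_k$ are independent standard exponentials, and $u_k$ is $\ln\lambda_k$ minus its average over $k$. Also $\beta=2\ln\sigma+\beta_K(\alpha)$, with $\beta_K'$ uniformly bounded.

We have $K^{-1}\sum u_k^2\to1/2$ and $\max|u_k|=O(\ln K)$. Lindeberg's theorem then gives
$$Z_\theta=-\frac2K\sum_ku_k(W_k-1),\qquad \sqrt K\,Z_\theta\Rightarrow\mathcal N(0,2), \tag{2}$$
and the law of $Z_\theta$ does not depend on $\theta$.

**Noisy maps.** Consider the stationary solution of
$$x_t=T_\theta(x_{t-1},\dots,x_{t-q})+s\,\xi_t,$$
with $s>0$ and independent standard normal $\xi_t$. It is observed with an unknown constant offset. We assume that $T$ is $C^2$ in $(\theta,x)$, and that $T$ and its first two derivatives are bounded for $\theta$ near $\theta_0$.

At $\theta_0$, the scores for the parameter and for the offset are
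$$S=\frac{\xi_t}{s}\,\partial_\theta T,\qquad S_0=\frac{\xi_t}{s}\Big(1-\sum_j\partial_jT\Big).$$
Let $S^*=S-b_0S_0$ be the part of $S$ orthogonal to $S_0$, and put $I=\mathbb E(S^*)^2$. We assume that $I>0$ and that the law of $x_t$ at $\theta_0$ is not symmetric about any point.

The Gauss map $T_\theta(x)=e^{-6.2x^2}+\theta$ meets these assumptions whenever $s^2\ne1/6.2$. First, $I>0$ because $T'$ is not constant. Second, symmetry of $x_t$ would force symmetry of $T(x_t)$. But the masses of $T(x_t)$ within $u$ of its two endpoints are $u^{1/2+o(1)}$ and $u^{1/(12.4s^2)+o(1)}$. The logistic and Hénon maps have the required form once they are smoothly cut off outside a box.

### 2.2 Fluctuations of microstate statistics

Fix $\theta_0$, and let $X$ be the following stationary process. For maps, it is the process at $\theta_0$. For noise, it is the Gaussian limit of $x$ as $K\to\infty$, with spectrum $f=\lim f_K$ and autocorrelations $\rho_r$.

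Let $Y$ be an independent copy of $X$, and let $\mu$ be the law of $X_0$, with density $p$. For a sequence of statistics $W$, put
$$[\![W]\!]^2=\limsup K\operatorname{Var}W.$$
For maps, the limit is $K\to\infty$ at $\theta_0$. For noise, it is the joint limit $K\to\infty$, $\theta\to\theta_0$.

Appendices B and C prove the following properties. The constant $C$ does not depend on $m$, $L$ or $N$.

* **(P1)** Every window has a density, and $X_0$ is a bounded variable plus an independent nondegenerate Gaussian. In particular, $p$ is positive and analytic, and it vanishes at infinity.
* **(P2)** For a square-integrable function $g$ of $m$ consecutive values, $\operatorname{Var}\sum_{t=1}^Lg(X^{(t)})\le CmL\operatorname{Var}g$. Covariances of such functions are summable over time shifts.
* **(P3)** For every interval $B$, $\ \mathbb E\big|N^{-1}\sum_{j=1}^N\mathbf 1_B(X_j)-\mu(B)\big|^4\le CN^{-2}$.
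* **(P4)** For a bounded function $e$ of two $N$-windows, $[\![U_e]\!]^2\le CN\,\mathbb E\,e(X,Y)^2$. For noise, $e$ may have polynomial growth.

On square-integrable functions of finite windows, define
$$\langle g,g'\rangle=\sum_{t\in\mathbb Z}\operatorname{Cov}\big(g(X^{(0)}),g'(X^{(t)})\big).$$
Let $\mathcal H$ be the resulting Hilbert space, with norm $\|\cdot\|$. For $g$ of polynomial growth,
$$[\![\bar g]\!]\le C\|g\|. \tag{3}$$
For maps this holds with equality and $C=1$. For noise, apply (P4) to the average of $L$ successive shifts of $g-\mathbb Eg$, and let $L\to\infty$.

## 3 Results

### 3.1 Accuracy using only recurrence microstates

**Theorem 1 (colored noise).** *Let the $n$ classes be equally spaced exponents from $-2$ to $2$, with $\sqrt K/(n-1)\to\nu\in(0,\infty)$. Let the threshold $\hat\varepsilon$ be chosen from a fixed finite set $\mathcal E\subset(0,\infty)$ by any rule, such as maximum entropy. For every $\eta>0$ and every sufficiently large fixed $N$, there are classifiers using only $\hat\varepsilon$ and $P_N^{\hat\varepsilon}$ such that*
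$$\liminf_{K\to\infty}\ \text{accuracy}\ \ge\ \operatorname{erf}(\nu)-\eta .$$

**Theorem 2 (noisy maps).** *Let the classes be $\theta_0+c\Delta/\sqrt K$ for $c=1,\dots,n$, with $n$ and $\Delta>0$ fixed. Let $\varepsilon_1/\varepsilon_2$ be irrational. For every $\eta>0$ and every sufficiently large fixed $N$, there are classifiers using a single linear combination of the entries of $P_N^{\varepsilon_1}$ and $P_N^{\varepsilon_2}$ such that*
$$\liminf_{K\to\infty}\ \text{accuracy}\ \ge\ \frac1n+\Big(1-\frac1n\Big)\operatorname{erf}\Big(\Delta\sqrt{I/8}\Big)-\eta .$$

Section 3.2 shows that neither value can be exceeded. The proofs rest on two propositions.

#### What microstates reproduce

Put $B_u=[u-\varepsilon,u+\varepsilon]$ and $a(u)=\mu(B_u)$. The function $a$ is analytic and not constant, so the set $\Omega=\{a'\ne0\}$ has a discrete complement.

Let $\mathcal G$ consist of the functions $g\in C_c^\infty(\mathbb R^m)$, $m\ge1$, with the following property: there is a compact $Q\subset\Omega$ such that $\partial_rg(x)=0$ whenever $x_r\notin Q$. This class contains $C_c^\infty(\Omega^m)$. It is therefore dense in $L^2$ for each window, and dense in $\mathcal H$.

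For $g\in\mathcal G$, define
$$\ell(x,y)=\sum_{r}\frac{\partial_rg(x)}{a'(x_r)}\big(\mathbf 1_{B_{x_r}}(y)-a(x_r)\big),\qquad c_g(y)=\mathbb E\,\ell(X,y).$$
For maps, every $g\in\mathcal G$ is called *admissible*. For noise, $g$ is admissible if it is also even, $g(-x)=g(x)$.

**Proposition 1.** *For admissible $g$, there are microstate statistics $U_h$ of size $N$ with $[\![U_h-\overline{g+c_g}]\!]^2=O(1/N)$.*

*Proof.* Call $(x,y)\in\mathbb R^N\times\mathbb R^N$ *$\kappa$-typical* if the empirical measures of $x$ and of $y$ are within $\kappa$ of $\mu$ on every interval.

Choose $A$ so that $Q\subset[-A,A]$ and $\operatorname{supp}g\subset[-A,A]^m$. For noise, take $Q$ symmetric. Choose $\zeta<1$ so that $|a'|\ge c_1>0$ within distance $3\zeta$ of $Q$.

Lemma 1 in Appendix A gives a $\kappa<c_1\zeta$ with the following property. If two $\kappa$-typical pairs $(x,y)$ and $(x',y')$ have the same microstate, then
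$$|x_i-x_i'|<\zeta\quad\text{whenever }\min(|x_i|,|x_i'|)\le A+1. \tag{4}$$
For noise, this holds after possibly replacing $x'$ by $-x'$. That replacement does not change the function $h$ below, since $g$ and $a$ are even.

Given a microstate $M$, fix a $\kappa$-typical pair $(x',y')$ that generates it. If there is none, put $h(M)=0$. Let $\hat a_i$ be the mean of row $i$ of $M$. If $x_i'$ is within $\zeta$ of $Q$, let $\hat x_i$ be the solution of $a(\hat x_i)=\hat a_i$ in $[x_i'-2\zeta,x_i'+2\zeta]$, when it exists. In all other cases put $\hat x_i=x_i'$. Define
$$h(M)=\frac1{N-m+1}\sum_{i=1}^{N-m+1}g(\hat x_i,\dots,\hat x_{i+m-1}).$$

Now take $M=M(X,Y)$. By (P3), applied at finitely many quantiles, $(X,Y)$ fails to be $\kappa$-typical with probability $O(N^{-2})$. Suppose that it is typical.

If $x_i'$ is within $\zeta$ of $Q$, then (4) and $|\hat a_i-a(X_i)|\le\kappa$ show that the solution exists, and
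$$\hat x_i-X_i=\frac{\hat a_i-a(X_i)}{a'(X_i)}+O\big((\hat a_i-a(X_i))^2\big).$$
For any other row, either the segment from $x_i'$ to $X_i$ avoids $Q$, or both points lie outside $[-A,A]$. Replacing $\hat x_i$ by $X_i$ then leaves $g$ unchanged, and the corresponding derivative of $g$ at $X$ vanishes.

Since $\hat a_i=N^{-1}\sum_j\mathbf 1_{B_{X_i}}(Y_j)$, Taylor's formula gives
$$h=\operatorname{avg}_i\,g(X^{(i)})+\operatorname{avg}_{i,j}\,\ell(X^{(i)},Y_j)+O\Big(N^{-1}\sum_i(\hat a_i-a(X_i))^2\Big).$$
By (P3), the last term has mean square $O(N^{-2})$.

The function $\ell(x,y)-c_g(y)$ has mean zero in each argument. Applying (P2) first in $X$ and then in $Y$ shows that its double average also has mean square $O(N^{-2})$. All terms are bounded on the atypical event. Hence
$$e=h-\operatorname{avg}_i\,g(X^{(i)})-\operatorname{avg}_j\,c_g(Y_j)$$
satisfies $\mathbb Ee^2=O(N^{-2})$. Finally, $U_e=U_h-\overline{g+c_g}$, so (P4) completes the proof. ∎

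#### What microstates discard

Let $V_\varepsilon\subset\mathcal H$ be the closed span of the functions $g+c_g$ with $g$ admissible.

**Proposition 2.** *Let $z\perp V_\varepsilon$, with $z$ even in the case of noise. There is an $\varepsilon$-periodic, absolutely continuous function $v$, with $v'$ locally square integrable, such that*
$$\langle z,g\rangle=\sum_r\mathbb E\big[v(X_r)\,\partial_rg(X)\big]\qquad(g\in\mathcal G). \tag{5}$$
*The function $v$ depends only on $z$, and not on $\varepsilon$.*

The right side of (5) is the first-order effect of the distortion $u\mapsto u+tv(u)$. Some loss of this kind is unavoidable. An increasing bijection that commutes with translation by $\varepsilon$ leaves the whole recurrence plot unchanged.

*Proof.* We have $\langle z,g+c_g\rangle=0$ for every $g\in\mathcal G$. For noise this includes odd $g$, because $g+c_g$ is then odd and $z$ is even.

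By (P2), there is a mean-zero $w\in L^2(\mu)$ such that $\langle z,g\rangle=\int gw\,d\mu$ for functions of one variable. Put $G(u)=\int_{-\infty}^uw\,d\mu$, so that $G(\pm\infty)=0$. Evaluating $\langle z,c_g\rangle$ by Fubini's theorem gives (5) with
$$v(u)=-\frac{G(u+\varepsilon)-G(u-\varepsilon)}{a'(u)},\qquad u\in\Omega. \tag{6}$$

For $m=1$, equation (5) reads $\int g'\,(pv+G)\,du=0$. Here $g'$ can be any test function on $\Omega$ with zero integral. Hence $pv+G$ equals one constant $c_0$ throughout $\Omega$. The formula $v=(c_0-G)/p$ extends $v$ to $\mathbb R$ with the stated regularity.

Substitute $G=c_0-pv$ and $a'(u)=p(u+\varepsilon)-p(u-\varepsilon)$ into (6), and multiply by $p(u)$. The result is
$$J(u)+J(u-\varepsilon)=0,\qquad J(u)=p(u)\,p(u+\varepsilon)\,\big[v(u+\varepsilon)-v(u)\big].$$
So $|J|$ is periodic. It also tends to zero at infinity, because $pv$ is bounded and $p\to0$. Therefore $J=0$, and $v$ is $\varepsilon$-periodic.

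In particular $v$ is bounded, so $pv\to0$ and $c_0=0$. Thus $v=-G/p$, which does not involve $\varepsilon$. ∎

#### Proof of Theorem 1

*Step 1: correlations are not discarded.* For $r\ge1$, let
$$\psi_r=X_0X_r-\tfrac12\rho_r(X_0^2+X_r^2).$$
Let $z$ be the component of $\psi_r$ orthogonal to $V_\varepsilon$. It is even, because $\psi_r$ and all elements of $V_\varepsilon$ are even.

Let $\Sigma$ be the covariance of $(X_0,\dots,X_r)$. Gaussian integration by parts turns the right side of (5) into $\mathbb E[gS_v]$, where
$$S_v=\sum_j\big[v(X_j)(\Sigma^{-1}X)_j-v'(X_j)\big]\in L^2.$$
Both sides of (5) are therefore continuous in $L^2$, and the identity extends to $g=\psi_r$. Integrating by parts back gives
$$\|z\|^2=\langle z,\psi_r\rangle=\mathbb E\big[v(X_0)(X_r-\rho_rX_0)\big]+\mathbb E\big[v(X_r)(X_0-\rho_rX_r)\big]=0.$$
The last equality holds because each Gaussian regression residual is independent of its regressor. Hence $\psi_r\in V_\varepsilon$.

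*Step 2: approximating $Z_\theta$.* Let $\tau(\lambda)=\sum_{r=0}^m\tau_r\cos r\lambda$ satisfy $\int_0^\pi\tau f=0$, that is, $\sum_r\tau_r\rho_r=0$. Then
$$\sum_{r\ge1}\tau_r\bar\psi_r=\frac2K\sum_{k=1}^{(K-1)/2}\tau(\lambda_k)I_k .$$
By (1) and (2), with $u(\lambda)=1+\ln(\lambda/\pi)$,
$$\Big[\!\!\Big[\sum_{r\ge1}\tau_r\bar\psi_r-Z_\theta\Big]\!\!\Big]^2=\frac2\pi\int_0^\pi(\sigma_0^2\,\tau f+u)^2\,d\lambda .$$

Since $f$ is bounded and positive almost everywhere, its products with cosine polynomials are dense in $L^2(0,\pi)$. Since $\int_0^\pi u=0$, the constraint on $\tau$ can be met by subtracting a small constant. The right side can therefore be made arbitrarily small.

Now combine this with Step 1, inequality (3) and Proposition 1. For every $\theta_0$, $\varepsilon$ and $\eta_1>0$, we obtain a microstate statistic $U$ with $[\![U-Z_\theta]\!]<\eta_1$. By the definition of the joint limit,
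$$K\operatorname{Var}_\theta(U-Z_\theta)\le\eta_1^2 \tag{7}$$
for all large $K$ and all $\theta$ in a neighborhood of $\theta_0$.

Divide $\Theta$ into a grid of equal rectangular cells. Call a cell together with its adjacent cells a *block*. By compactness, we may take the grid so fine that every block has, for each $\varepsilon\in\mathcal E$, one statistic $U$ satisfying (7) throughout. Only finitely many statistics occur, so one size $N\ge2$ serves for all of them.

*Step 3: the mean of $U$.* Write $\mathsf m(\alpha,\sigma)=\mathbb E_\theta U$. In the coordinates $(\alpha,\beta)$, the scores are $KZ_\theta/2$ and $\sum_k(W_k-1)$. They are uncorrelated, and both variances are asymptotic to $K/2$.

The derivatives of $\mathsf m$ are the covariances of $U$ with these scores. Apply (7) and the Cauchy–Schwarz inequality, and return to the coordinates $(\alpha,\sigma)$. On the block, for large $K$,
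$$\partial_\alpha\mathsf m=1+O(\eta_1),\qquad\partial_\sigma\mathsf m=O(\eta_1). \tag{8}$$
The implied constants do not depend on $\eta_1$ or on the block.

*Step 4: a pilot estimate.* We use the recurrence rate and the frequency of two vertically adjacent recurrences. By (P4) and compactness, both have variance $O(1/K)$, uniformly on $\Theta$.

Appendix C shows that $|\rho_K(d)|\le C/|d|$. The recurrence rate therefore has mean $\operatorname{erf}(\varepsilon/2\sigma)+O(\ln K/K)$. Inverting this function and truncating to $[\sigma_-,\sigma_+]$ gives an estimate $\tilde\sigma$ with $\mathbb E(\tilde\sigma-\sigma)^2=O(1/K)$.

The mean of the second frequency converges uniformly to
$$\Pr(|X_0-Y_0|\le\varepsilon,\ |X_1-Y_0|\le\varepsilon).$$
The two Gaussian differences have variance $2\sigma^2$ and positive correlation $(1+\rho_1)/2$. The derivative of this probability with respect to that correlation is a positive multiple of $\phi(\varepsilon,\varepsilon)-\phi(\varepsilon,-\varepsilon)>0$, where $\phi$ is their joint density.

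Moreover, $d\rho_1/d\alpha=-\operatorname{Cov}(\cos\lambda,\ln\lambda)>0$, where $\lambda$ has density proportional to $f$ on $(0,\pi)$. The two limiting means thus form a continuous injective function on $\Theta$. Inverting it gives a uniformly consistent estimate $\tilde\theta=(\tilde\alpha,\tilde\sigma)$.

*Step 5: the classifier.* At threshold $\hat\varepsilon$, compute $\tilde\theta$ and take the statistic $U$ of the block centered on its cell. Among the classes $\alpha_c$ in that block, choose the one that minimizes $|U-\mathsf m(\alpha_c,\tilde\sigma)|$.

With probability tending to one uniformly, the selected block is one of at most four fixed blocks, all containing the true $\theta$. There are thus at most $4|\mathcal E|$ choices of block and threshold. Apply (7), (8) and Chebyshev's inequality to each choice. Outside an event of probability $O(\eta_1)+o(1)$,
$$|U-\mathsf m(\alpha,\tilde\sigma)-Z_\theta|\le\sqrt{\eta_1/K}.$$

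Let $\delta=4/(n-1)$ be the class spacing. By (8), the means of distinct classes differ by at least $(1-C\eta_1)\delta$. Outside the exceptional event, the answer is therefore correct if
$$\sqrt K\,|Z_\theta|+\sqrt{\eta_1}<\tfrac12(1-C\eta_1)\,\delta\sqrt K .$$
We have $\delta\sqrt K\to4\nu$ and $\Pr(|\mathcal N(0,2)|<2\nu)=\operatorname{erf}(\nu)$. Taking $\eta_1$ small proves the theorem. ∎

#### Proof of Theorem 2

Let $z$ be orthogonal to both $V_{\varepsilon_1}$ and $V_{\varepsilon_2}$. The function $v$ of Proposition 2 is continuous and has two incommensurate periods, so it is constant.

For smooth compactly supported $g(X_1,\dots,X_m)$, we claim that
$$\sum_r\mathbb E\,\partial_rg=\langle S_0,g\rangle .$$
To see this, condition on the values up to time $-L$. Integrate by parts along $(1,\dots,1)$ in the variables $X_{-L+1},\dots,X_m$. This gives the covariance of $g$ with the sum of the offset scores at those times, except that the first $q$ scores are altered by mean-zero $L^2$ terms. By mixing, the alterations contribute nothing as $L\to\infty$. Scores after time $m$ are uncorrelated with $g$, which proves the claim.

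Since $\mathcal G$ is dense, (5) now gives $z=vS_0$. The scores are martingale differences, so $\langle S^*,S_0\rangle=\mathbb E[S^*S_0]=0$. Hence $S^*$ lies in the closure of $V_{\varepsilon_1}+V_{\varepsilon_2}$. By Proposition 1 and (3), for each $\eta_1>0$ some sum $U$ of microstate statistics at the two thresholds has $[\![U-\overline{S^*}]\!]<\eta_1$.

Microstates do not depend on the offset, so we may give class $c$ the offset $-b_0c\Delta/\sqrt K$. Call the resulting law $\mathbb P_c$, and let $\mathbb P_0$ be the law at $\theta_0$ with zero offset. Expanding the Gaussian transition density gives, under $\mathbb P_0$,
$$\ln\frac{d\mathbb P_c}{d\mathbb P_0}=c\Delta\sqrt K\,\overline{S^*}-\tfrac12c^2\Delta^2I+o_P(1). \tag{9}$$
The initial values contribute $o_P(1)$, because their law is continuous in total variation (Appendix B).

The martingale central limit theorem and Le Cam's third lemma [16] show that $\sqrt K\,\overline{S^*}/I\Rightarrow\mathcal N(c\Delta,1/I)$ under $\mathbb P_c$. Also, for any event $E$ and any $R>0$,
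$$\mathbb P_c(E)\le R\,\mathbb P_0(E)+\mathbb P_c(d\mathbb P_c/d\mathbb P_0>R),$$
and the likelihood ratios are tight under $\mathbb P_c$. So $\sqrt K(U-\mathbb E_0U-\overline{S^*})$ tends to zero in $\mathbb P_c$-probability as $K\to\infty$ and then $\eta_1\to0$.

Choose the class whose value $c\Delta$ is nearest to $\sqrt K(U-\mathbb E_0U)/I$. In the same limit, an interior class is recognized with probability $\operatorname{erf}(\Delta\sqrt{I/8})$. Each of the two end classes has half the error probability of an interior one. Averaging over classes proves the theorem. ∎

### 3.2 Accuracy using the raw data

**Theorem 3.** *For any classifiers with access to the raw series, the limit superior of the accuracy is at most $\operatorname{erf}(\nu)$ in the setting of Theorem 1. It is at most $\frac1n+(1-\frac1n)\operatorname{erf}(\Delta\sqrt{I/8})$ in the setting of Theorem 2.*

*Proof.* This is a standard likelihood calculation. Fix an amplitude or offset for each class, giving laws $\mathbb P_c$ with densities $p_c$. Since $\max_cp_c\le p_1+\sum_c(p_{c+1}-p_c)_+$,
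$$\text{accuracy}\le\frac1n\Big(1+\sum_{c<n}d_{\rm TV}(\mathbb P_c,\mathbb P_{c+1})\Big).$$
If the log-likelihood ratio of neighboring classes converges under $\mathbb P_c$ to $\mathcal N(-\varsigma^2/2,\varsigma^2)$, their distance converges to $\operatorname{erf}(\varsigma/\sqrt8)$.

For maps, use the offsets in (9). Then $\varsigma^2=\Delta^2I$.

For noise, hold $\beta$ constant from one class to the next. Whenever $\sigma$ would leave $[\sigma_-,\sigma_+]$, reset it to the midpoint. Since $\beta_K'$ is bounded, there are $O(1)$ resets, and they contribute $O(1/n)$. For every other pair, (1) gives the log-likelihood ratio
$$-\sum_kW_k\,(e^{\delta u_k}-1).$$
Its law does not depend on the pair. By Lindeberg's theorem it has the required limit, with $\varsigma^2=\lim\delta^2\sum u_k^2=8\nu^2$. ∎

## 4 Discussion and conclusions

The comparison in [5] showed that microstates beat raw data for ten particular algorithms. Theorems 1–3 show that, in the models studied here, large microstates come arbitrarily close to the best accuracy of any algorithm on any representation of the data. Their size does not have to grow with the length of the series.

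The rules in the proofs use the model, but they can be replaced by learned ones. For fixed $K$, the features take finitely many values. A universally consistent method, such as nearest neighbors with a slowly growing number of neighbors [17], approaches the best rule on those features as the training set grows.

For 40 noise classes, the optimum is approximately $\operatorname{erf}(\sqrt K/39)$. This equals 75% at $K=1000$ and 95% at $K=3000$, the lengths used for maps and flows in [5]. These figures are values of the limit formula, not simulations or finite-length guarantees. The length of the noise series is not stated in [5], so a direct numerical comparison with its 40–60% is not possible.

The proofs suggest two changes to the method. Noise should be differenced, which makes its spectrum bounded over the whole range of exponents. For nonlinear dynamics, a second threshold removes the periodic distortions that a single threshold cannot detect.

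The results have limits. We give no numerical value for the required $N$, and we do not claim that $N\le4$ is close to optimal. Theorem 2 is local in the parameter and requires dynamical noise. Noise-free maps, flows and vector-valued recurrence plots are not covered. A rate of convergence in $N$ is the natural next question.

## References

1. J.-P. Eckmann, S. O. Kamphorst, D. Ruelle, Europhys. Lett. **4**, 973 (1987).
2. G. Corso et al., Chaos **28**, 083108 (2018).
3. T. L. Prado et al., Chaos **30**, 043123 (2020).
4. G. S. Spezzatto et al., Chaos **34**, 073140 (2024).
5. J. V. M. Silveira, H. C. Costa, G. S. Spezzatto, T. L. Prado, S. R. Lopes, arXiv:2511.19731 (2025).
6. Y. Hirata, S. Horai, K. Aihara, Eur. Phys. J. Spec. Top. **164**, 13 (2008).
7. G. Robinson, M. Thiel, arXiv:0706.4032 (2007).
8. M. Grendár, J. Majerová, V. Špitalský, arXiv:1302.1734 (2013).
9. S. Ramdani, F. Bouchara, A. Lesne, Chaos **28**, 085721 (2018).
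10. J. V. V. Flauzino, T. L. Prado, N. Marwan, J. Kurths, S. R. Lopes, Phys. Rev. Lett. **135**, 097401 (2025).
11. I. A. Martins et al., arXiv:2612.11179 (2026).
12. G. Chamberlain, J. Econometrics **34**, 305 (1987).
13. C. A. J. Klaassen, J. A. Wellner, Bernoulli **3**, 55 (1997).
14. P. D. Hoff, X. Niu, J. A. Wellner, Bernoulli **20**, 604 (2014).
15. J. Timmer, M. König, Astron. Astrophys. **300**, 707 (1995).
16. A. W. van der Vaart, *Asymptotic Statistics* (Cambridge, 1998), Ch. 6.
17. C. J. Stone, Ann. Statist. **5**, 595 (1977).
18. P. Billingsley, *Convergence of Probability Measures* (Wiley, 1968), §20.
19. K. Yoshihara, Z. Wahrsch. Verw. Gebiete **35**, 237 (1976).
20. A. Zygmund, *Trigonometric Series*, Vol. I (Cambridge, 1959), Ch. VI.
21. W.-K. Chen, N. Dafnis, G. Paouris, arXiv:1306.2410 (2013), Theorem 1.

## Appendix A: Locating the rows of a microstate

**Lemma 1.** *For all $A,\zeta>0$, statement (4) holds for every sufficiently small $\kappa$, uniformly in $N$. For noise, $x'$ may first have to be replaced by $-x'$.*

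*Proof.* Put $D(u,u')=\mu(B_u\triangle B_{u'})$ and $B_\infty=\emptyset$. Then $D$ is a continuous metric on the circle $\mathbb R\cup\{\infty\}$, and $\infty$ is the only zero of $a$.

Two typical pairs with the same microstate have the same row means and the same Hamming distances between rows. Hence
$$|a(x_i)-a(x_i')|\le2\kappa,\qquad|D(x_i,x_k)-D(x_i',x_k')|\le4\kappa .$$

Suppose that there are counterexamples with $\kappa\to0$. Along a subsequence, the sets $\{(x_i,x_i')\}$ converge in the Hausdorff metric to a subset $\Gamma$ of the torus. Their empirical measures converge to a measure on $\Gamma$ with both marginals equal to $\mu$.

The relation $\Gamma$ preserves $a$ and $D$, and it projects onto both circles. It is therefore the graph of a homeomorphism $\varphi$ that fixes $\infty$ and preserves $\mu$. If $\varphi$ is increasing, it is the identity.

Suppose that $\varphi$ is decreasing. The equality $D(u,u')=a(u)+a(u')$ holds exactly when $|u-u'|\ge2\varepsilon$. Hence $\varphi(u+2\varepsilon)=\varphi(u)-2\varepsilon$, and $\varphi(u)+u$ is periodic.

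Let $t_-$ and $t_+$ be the extremes of the support of the bounded variable in (P1). Let $s$ be the standard deviation of the Gaussian part, and let $\Phi$ be the standard normal distribution function. The distribution function $F$ of $\mu$ has tails
$$1-F(u)=\Phi\Big(\frac{t_+-u+o(1)}s\Big)\ \ (u\to\infty),\qquad F(u)=\Phi\Big(\frac{u-t_-+o(1)}s\Big)\ \ (u\to-\infty).$$
Since $F(\varphi(u))=1-F(u)$, the periodic function $\varphi(u)+u$ tends to $t_-+t_+$. It is thus constant, and $\mu$ is symmetric.

For maps this is excluded by assumption. For noise it means $\varphi(u)=-u$. After the permitted reflection, $\Gamma$ is the diagonal, which contradicts the failure of (4). ∎

## Appendix B: Properties of noisy maps

Property (P1) is immediate. Since $T$ is bounded, the $q$-step transition density is bounded below by a fixed positive function, uniformly in $\theta$. By Doeblin's theorem, the process is exponentially $\phi$-mixing, and its stationary law depends continuously on $\theta$ in total variation.

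Functions separated by $t$ steps have correlation at most $2\phi_t^{1/2}$, and bounded centered sums of length $N$ have fourth moment $O(N^2)$ [18]. These facts give (P2) and (P3).

For a bounded kernel and an exponentially mixing sequence of this kind, $U_e$ differs from the linear part of its Hoeffding decomposition by $o(K^{-1/2})$ in $L^2$ [19]. Up to a constant, that part is the time average of $\mathbb Ee(x,Y)+\mathbb Ee(X,x)$. Applying (P2) to this function gives (P4).

## Appendix C: Properties of colored noise

**From linear to nonlinear functions.** We use a standard extension of Gebelein's inequality. Let $H_i$ be subspaces of a Gaussian space, and suppose that
$$\operatorname{Var}\sum_iL_i\le\Lambda\sum_i\operatorname{Var}L_i\qquad(L_i\in H_i).$$
Then the same inequality holds for arbitrary square-integrable functions of the $H_i$.

Indeed, the hypothesis says that the orthogonal projections satisfy $\sum_i\Pi_i\le\Lambda$. On the $k$th Wiener chaos, conditional expectation acts as $\Pi_i^{\otimes k}\le\Pi_i\otimes\mathrm{Id}$. The bound therefore holds on every chaos with $k\ge1$.

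**Linear functions of windows.** Let $K\ge6N$, and let $c_i$ be a coefficient vector supported on the $i$th window. We claim that
$$\operatorname{Var}\sum_ic_i\cdot x\le CN\sum_i\operatorname{Var}(c_i\cdot x). \tag{10}$$

Let $\mathcal J$ be the probability density on the circle proportional to $(\sin(L\lambda/2)/\sin(\lambda/2))^6$, with $L=\lceil N/3\rceil$. It satisfies $\mathcal J\le CL(1+L|\lambda|)^{-6}$, and $\mathcal J\ge L/C$ for $|\lambda|\le1/L$. The convolution $\omega=\mathcal J*|\cdot|^\gamma$ is thus a trigonometric polynomial of degree at most $N$, with
$$\omega(\lambda)\asymp|\lambda|^\gamma+N^{-\gamma}\qquad\text{uniformly for }0\le\gamma\le4.$$

Let $\hat c$ denote the Fourier transform of $c$, and put $\mathfrak q(c)=K^{-1}\sum_k\omega(\lambda_k)|\hat c(\lambda_k)|^2$. Then $\operatorname{Var}(c\cdot x)\le C\mathfrak q(c)$ for every $c$.

If $c$ is supported on one window, then $|\hat c|^2\le N|c|^2$. The frequencies with $|\lambda_k|\le1/N$ therefore carry at most a fraction $1/\pi+N/K<1/2$ of $|c|^2$. It follows that
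$$\operatorname{Var}(c\cdot x)\ge N^{-\gamma}|c|^2/C,\qquad\text{and hence}\qquad\mathfrak q(c)\le C\operatorname{Var}(c\cdot x).$$
In particular, window covariances are uniformly nonsingular for fixed $N$.

Vectors whose supports are more than $N$ apart are $\mathfrak q$-orthogonal. So $\mathfrak q(\sum c_i)\le4N\sum\mathfrak q(c_i)$, which proves (10).

**Properties (P1)–(P3).** Property (P1) holds with the bounded variable equal to zero. Letting $K\to\infty$ in (10) and passing to nonlinear functions gives the inequality in (P2).

The spectrum $f$ is Hölder continuous and of bounded variation, so $\sum|\rho_r|<\infty$ [20]. For Gaussian vectors, the maximal correlation equals the maximal linear correlation. This gives the summability in (P2).

Since $f$ is bounded, the correlation matrix of $X_1,\dots,X_N$ is at most $\Lambda\,\mathrm{Id}$ for a constant $\Lambda$. Under this condition, [21] states that
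$$\mathbb E\prod_jg(X_j)\le\big(\mathbb E\,g(X_1)^\Lambda\big)^{N/\Lambda}\qquad\text{for all }g\ge0.$$
Take $g=\exp\big(t(\mathbf 1_B-\mu(B))\big)$. Hoeffding's lemma bounds the right side by $\exp(\Lambda Nt^2/8)$, which implies (P3).

**Property (P4).** The functions $f_K$ have uniformly bounded variation. Summation by parts gives $|\rho_K(d)|\le C/|d|$ for $0<|d|\le K/2$. Write
$$U_e=K^{-2}\sum_dR_d,\qquad R_d=\sum_ie(x^{(i)},x^{(i+d)}).$$

For $|d|\ge d_0(N)$, the joint covariance of the two windows is within a factor of two of its block-diagonal part. Applying (10) to each window separately, and then passing to nonlinear functions, gives
$$\operatorname{Var}R_d\le CNK\,\mathbb E\,e(x^{(0)},x^{(d)})^2 .$$

As $K,|d|\to\infty$ and $\theta\to\theta_0$, the joint density of the two windows converges to that of $(X,Y)$. It is dominated by a multiple of a fixed Gaussian density. The last expectation therefore tends to $\mathbb Ee(X,Y)^2$. The same argument gives the convergence of the means used in Step 4.

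The finitely many terms with $|d|<d_0$ contribute $O(1/K)$ to the standard deviation of $U_e$. Summing the standard deviations over $d$ proves (P4).
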